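\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Pf}{\mathrm{Pf}}

\title{The Eighth and Higher Moments of Random Determinants
for Arbitrary Entry Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $f_k(n)$ for the $k$-th moment of the determinant of an $n\times n$
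matrix with i.i.d.\ entries, and put $F_k(t)=\sum_n f_k(n)t^n/n!^2$.
Beck, Lv and Potechin recently determined $F_6(t)$ and showed that it is
D-finite. We give an exact formula for $F_k(t)$, and prove that it is D-finite,
for every even $k$ and every distribution with a finite $k$-th moment.
For $k=8$ we reduce the formula to a Laguerre average in four variables, whose
integrand is an explicit product when the entries are centred. The known
formulas for $k\le6$ express $F_k(t)$ through its Gaussian special case. We
prove that this is impossible in general for every even $k\ge8$. Finally, we
obtain a complete asymptotic expansion of $f_k(n)$ for each even $k$, with the
first two terms explicit. The proofs use no computer enumeration.
\end{abstract}

\tableofcontents

\section{Introduction}
Consider a matrix $A=(X_{ij})_{n\times n}$ whose entries are independent samples
from a real distribution $\Omega$ with moments $m_q$ and cumulants $\kappa_q$.
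Thus $\kappa_1=m_1$ is the mean and $\kappa_2$ is the variance. Assuming only
that $\Omega$ has a finite $k$-th moment, we want to find
\[
f_k(n)=\E(\det A)^k
\qquad\text{and the formal series}\qquad
F_k(t)=\sum_{n=0}^\infty\frac{f_k(n)}{n!^2}\,t^n .
\]
Exchanging two rows shows that $f_k(n)=0$ for odd $k$ and $n\ge2$, so $k=2h$ is
even throughout. For standard Gaussian entries, $f_k(n)$ and $F_k(t)$ are
equal to \cite{NRR}
\begin{equation}\label{eq:gauss}
g_k(n)=\prod_{j=0}^{h-1}\frac{(n+2j)!}{(2j)!},\qquad
N_k(t)=\sum_{n=0}^\infty(3)_n(5)_n\cdots(k-1)_n\frac{t^n}{n!},
\end{equation}
where $(c)_n=c(c+1)\cdots(c+n-1)$. For general $\Omega$, the known cases were
solved one at a time. Fortet's result \cite{Fortet} reads
$F_2(t)=(1+\kappa_1^2t)e^{\kappa_2t}$. The fourth moment was found by Nyquist,
Rice and Riordan \cite{NRR} for $m_1=0$, and by Beck \cite{Beck} in general:
\begin{equation}\label{eq:F4}
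F_4(t)=\frac{e^{\kappa_4t}}{(1-\kappa_2^2t)^3}
\left(c^4+\frac{6\kappa_1^2\kappa_2t\,c^2}{1-\kappa_2^2t}
+\kappa_1^4t\,\frac{1+7\kappa_2^2t+4\kappa_2^4t^2}{(1-\kappa_2^2t)^2}\right),
\quad c=1+\kappa_1\kappa_3t .
\end{equation}
Beck, Lv and Potechin \cite{BLP23,BLP25} showed that
\begin{equation}\label{eq:F6}
F_6(t)|_{m_1=0}=\frac{e^{\kappa_6t}(1+\kappa_3^2t)^{10}}{(1-\kappa_2\kappa_4t)^{15}}
\,N_6\!\left(\frac{\kappa_2^3t}{(1-\kappa_2\kappa_4t)^3}\right).
\end{equation}
In \cite{BLP26} they removed the assumption $m_1=0$ by a computer enumeration
of marked permutation tables. Their formula, like the ones above, is a finite sum
of the shape
\begin{equation}\label{eq:shape}
F_k(t)=e^{ct}\sum_j r_j(t)\,N_k^{(j)}(g(t)),\qquad
c\in\mathbb C,\quad r_j,g\in\mathbb C(t),\quad g(0)=0 .
\end{equation}
In particular $F_6(t)$ is D-finite, that is, it satisfies a nonzero homogeneous
linear differential equation with polynomial coefficients. We know of no
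comparable result for any $k\ge8$.

We replace permutation tables by an exterior algebra with one auxiliary variable
for each nonempty subset of the $k$ copies of the determinant. This is an
algebraic form of the Hubbard--Stratonovich transformation, and the idea is not
ours. Afanasiev \cite{Af20,Af22} used it to obtain integral representations and
leading asymptotics for correlations of characteristic polynomials of matrices
with centred entries. Facchi, Mariano, Parisi, Pascazio and Scardicchio
\cite{FMPPS} recently derived the analogue of \eqref{eq:main} for permanents with
symmetrically distributed entries, and analysed it by the saddle point method.
Averaging even powers of determinants by means of hyperpfaffians appears in
the work of Luque and Thibon \cite{LT}. Our contribution is to carry the method
through exactly, including the mean and the other odd cumulants, and to deduce
the four theorems below.

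\subsection{Main results}
A \emph{block} is a nonempty subset $S$ of $[k]=\{1,\dots,k\}$. It is even or odd
according to $|S|$. Let $\mathcal R$ be the complex algebra generated by one
variable $z_S$ per block, subject to $z_Sz_T=(-1)^{|S||T|}z_Tz_S$. Once the
blocks are ordered, $\mathcal R$ has the basis $z^\ba=\prod_Sz_S^{a_S}$, where
$a_S\le1$ for odd $S$. Put $\ba!=\prod_Sa_S!$ and
$\kappa^\ba=\prod_S\kappa_{|S|}^{a_S}$. For a set partition
$\pi=\{B_1,\dots,B_r\}$ of $[k]$, define
\[
z_\pi=\sgn(B_1,\dots,B_r)\,z_{B_1}\cdots z_{B_r},
\qquad\text{and let}\qquad P=\sum_\pi z_\pi .
\]
The sign is that of the permutation obtained by listing $B_1,\dots,B_r$, each in
increasing order. The element $z_\pi$ does not depend on how the blocks are
numbered.

\begin{theorem}[All even moments]\label{thm:all}
For every even $k$ and every distribution $\Omega$,
\begin{equation}\label{eq:main}
f_k(n)=\sum_\ba \ba!\,\kappa^\ba\,\big([z^\ba]P^n\big)^2 .
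\end{equation}
Moreover, $F_k(t)$ is D-finite, with a differential equation whose order and
degree are bounded in terms of $k$ alone.
\end{theorem}

Hence $f_k(n)$ satisfies a linear recurrence in $n$ with polynomial coefficients.
As a polynomial in the cumulants it has nonnegative integer coefficients, and for
odd $j$ its degree in $\kappa_j$ is at most $\binom kj$. The multinomial theorem
turns \eqref{eq:main} into a multiple hypergeometric series with a fixed number
of indices. Namely, for $\mathbf u=(u_\pi)$ write
$\prod_\pi z_\pi^{u_\pi}=\varepsilon(\mathbf u)z^{\ba(\mathbf u)}$, where
$a_S(\mathbf u)=\sum_{\pi\ni S}u_\pi$ and $\varepsilon(\mathbf u)\in\{0,\pm1\}$.
Then
\[
F_k(t)=\sum_{\ba(\mathbf u)=\ba(\mathbf v)}
\varepsilon(\mathbf u)\varepsilon(\mathbf v)\,
\frac{\ba(\mathbf u)!}{\mathbf u!\,\mathbf v!}\,
\kappa^{\ba(\mathbf u)}\,t^{\sum_\pi u_\pi}.
\]

For $k=8$ almost all of these sums can be carried out. Let $e_j$ be the
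elementary symmetric polynomials in $x_1,\dots,x_h$, let
$\Delta=\prod_{i<j}(x_i-x_j)$, and let
\[
\cL[g]=\frac{\int_{\mathbb R_+^h}g\,\Delta^4e^{-e_1}\,dx}
{\int_{\mathbb R_+^h}\Delta^4e^{-e_1}\,dx}.
\]
For a polynomial $g$, the numerator is found by expanding $g\Delta^4$ and
replacing each $x_i^m$ by $m!$.

\begin{theorem}[The eighth moment]\label{thm:eight}
Let $h=4$ and denote
\[
\rho=\frac{\kappa_2}{1-\kappa_2\kappa_6t},\quad
\alpha=\frac{\kappa_4t\rho^2}{1-\kappa_4^2t},\quad
\beta=t\rho^4\left(\frac{1+2\kappa_4^2t}{1-\kappa_4^2t}\right)^{2},\quad
\gamma=\frac{\kappa_3^2t\rho}{(1+\kappa_3\kappa_5t)^2}.
\]
\begin{enumerate}
\item[(a)] For every distribution $\Omega$,
\begin{equation}\label{eq:F8}
F_8(t)=\frac{e^{\kappa_8t}}{(1-\kappa_2\kappa_6t)^{28}(1-\kappa_4^2t)^{35}}
\sum_{j,a,b\ge0}\frac{\alpha^a\beta^b}{a!\,b!\,(b+j)!}\,
\cL\big[\Phi_j\,e_2^a\,e_4^{b+j}\big].
\end{equation}
The $\Phi_j$ are symmetric polynomials in $x_1,\dots,x_4$ with coefficients
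rational in $t$, given by \eqref{eq:Phi} and \eqref{eq:Phij}. Only finitely many
are nonzero.
\item[(b)] If $m_1=0$, then $\Phi_j=0$ for $j\ge1$ and
\[
\Phi_0=(1+\kappa_3\kappa_5t)^{56}\prod_{i=1}^4(1+\gamma x_i)^4
\bigg(\Big(1+\gamma\sum_{l\ne i}x_l\Big)^2+4\gamma^3\prod_{l\ne i}x_l\bigg).
\]
\item[(c)] For any $m_1$, if $\kappa_2\kappa_4\ne0$, then $e^{-\kappa_8t}F_8(t)$
is a finite linear combination over $\mathbb C(t)$ of partial derivatives of the
single series
\[
H(\alpha,\beta)=\sum_{a,b\ge0}\cL[e_2^ae_4^b]\,\frac{\alpha^a\beta^b}{a!\,b!^2}.
\]
\end{enumerate}
\end{theorem}

When $m_1\neq0$, we give the $\Phi_j$ by a finite formula but do not expand it.
The series $H$ does not depend on $\Omega$, and $H(0,\beta)=N_8(\beta)$. In view
of \eqref{eq:shape}, one might hope that $N_k$ alone suffices for every $k$. This
is false.

\begin{theorem}\label{thm:no}
Let $k\ge8$ be even, and suppose that $m_1,\dots,m_k$ are algebraically
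independent over $\mathbb Q$. Then $F_k(t)$ satisfies no nonzero homogeneous
linear differential equation over $\mathbb C(t)$ of order less than $h$, and it
is not of the shape \eqref{eq:shape}.
\end{theorem}

The set of moment vectors $(m_1,\dots,m_k)$ has nonempty interior, and almost all
of them satisfy the hypothesis. Together with \cite{Fortet,Beck,BLP26}, this shows
that \eqref{eq:shape} holds for all distributions if and only if $k\le6$.

\subsection{Examples and validations}
\subsubsection{Lower moments}
For $k=2$ we have $P=z_{12}+z_1z_2$ and $P^n=z_{12}^n+nz_{12}^{n-1}z_1z_2$. So
\eqref{eq:main} gives Fortet's formula
$f_2(n)=n!\,(\kappa_2^n+n\kappa_1^2\kappa_2^{n-1})$. Formulas \eqref{eq:F4} and
\eqref{eq:F6} are recovered in Example~\ref{ex:low}.

\subsubsection{Symmetric distributions and sign matrices}
If $\Omega$ is symmetric about $0$, then $\Phi_0=1$ and the sum in \eqref{eq:F8}
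is $H(\alpha,\beta)$. For uniform $\pm1$ entries,
$(\kappa_2,\kappa_4,\kappa_6,\kappa_8)=(1,-2,16,-272)$, so
\begin{equation}\label{eq:sign}
F_8(t)=\frac{e^{-272t}}{(1-16t)^{28}(1-4t)^{35}}\,
H\!\left(\frac{-2t}{(1-4t)(1-16t)^2},\frac{t(1+8t)^2}{(1-4t)^2(1-16t)^4}\right).
\end{equation}
Appendix~\ref{app} checks this against the distribution of $\det A$ for $n\le4$.

\subsection{Asymptotics}
By scaling, we may assume that a nondegenerate $\Omega$ has variance $1$.

\begin{theorem}\label{thm:asy}
Let $k=2h\ge4$ and $\kappa_2=1$. Put $\chi=1$ if $m_1\ne0$ and $\chi=0$
otherwise. There are constants $c_j$ such that, for every $R\ge1$ and with
$0^0=1$,
\[
f_k(n)=g_k(n)\,e^{\binom h2\kappa_4}\,(m_1^2n)^{\chi h}
\Big(1+\sum_{j=1}^{R-1}\frac{c_j}{n^j}+O(n^{-R})\Big).
\]
If $m_1=0$, then
$c_1=\binom h3(\kappa_6+10\kappa_3^2-3\kappa_4^2)-2\binom h2\kappa_4$.
If $m_1\ne0$, then
\[
c_1=\binom h3(\kappa_6+4\kappa_3^2-3\kappa_4^2)
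+2\binom h2\Big(\kappa_3^2-2\kappa_4-1+\frac{2\kappa_3}{m_1}\Big)+\frac h{m_1^2}.
\]
\end{theorem}

Since $g_6(n)=\frac1{48}n!^3n^6(1+13/n+\cdots)$, the case $k=6$ agrees with the
two-term expansion in \cite{BLP26}. For centred entries, the factor
$e^{\binom h2\kappa_4}$ is the one that occurs in \cite{Af20,Af22}, and we claim
no novelty for that leading term.

\subsection{Formal averages}
We now collect the tools for the proofs. Let $\Lambda$ be the exterior algebra on
$\theta_1,\dots,\theta_k$. Let $\theta_S$ be the product of the $\theta_c$,
$c\in S$, in increasing order, and let $\int$ extract the coefficient of
$\theta_{[k]}$. All tensor products below are ordinary ones, so variables from
different factors commute. In $\mathcal R\otimes\Lambda$, the elements
$z_S\theta_S$ commute with each other and have square zero. Therefore
\begin{equation}\label{eq:Pint}
P=\int\exp(Z_1+\dots+Z_k),\qquad\text{where}\quad Z_j=\sum_{|S|=j}z_S\theta_S .
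\end{equation}

\begin{definition}
Let $\bar{\mathcal R}$ be a second copy of $\mathcal R$, with variables $\bar z_S$.
The \emph{average} over a family $\mathcal B$ of blocks is the linear map on
$\mathcal R\otimes\bar{\mathcal R}$ given by
\[
\big\langle z^\ba p\;\bar z^\bb\bar q\big\rangle_{\mathcal B}
=\delta_{\ba\bb}\,\ba!\,\kappa^\ba\,p\bar q ,
\]
where $\ba,\bb$ are supported on $\mathcal B$ and $p,q$ involve no variable of
$\mathcal B$. We omit $\mathcal B$ when it consists of all blocks. For
$M=\sum_SM_S\theta_S$ we write $|M|^2=\sum_SM_S\bar M_S$.
\end{definition}

Reordering $z^\ba$ and $\bar z^\ba$ produces the same sign twice, so averages may
be taken one block at a time, in any order. The products $p\bar q$ with $p,q$ of
equal parity span a commutative algebra $\mathcal C$, and everything that we
average lies in $\mathcal C$ coefficientwise. A factor from $\mathcal C$ that
involves no variable of $\mathcal B$ can be pulled out of
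$\langle\cdot\rangle_{\mathcal B}$. We put $t=s^2$ and average power series term
by term.

\begin{lemma}\label{lem:rules}
Let $z=z_S$, $\kappa=\kappa_{|S|}$ and $\epsilon=(-1)^{|S|}$.
\begin{enumerate}
\item[(a)] If $p\in\mathcal R$ is free of $z$ and has the parity of $S$, then
$\langle e^{s(zp+\bar z\bar p)}\rangle_S=e^{t\kappa p\bar p}$. For even $S$, we
have more generally $\langle e^{bz+b'\bar z}\rangle_S=e^{\kappa bb'}$ whenever
$b,b'\in s\,\mathcal C[[s]]$ are free of $z,\bar z$.
\item[(b)] For a scalar $c$, inserting the factor $e^{ctz\bar z}$ in an average
over $S$ is the same as multiplying by $(1-\epsilon c\kappa t)^{-\epsilon}$ and
averaging with $\kappa/(1-\epsilon c\kappa t)$ in place of $\kappa$.
\item[(c)] Let $q=\sum G_{ij}u_iv_j$, where the $u_i,v_j$ are distinct odd
variables and $G$ is a complex matrix. Let $K_u,K_v$ be the diagonal matrices of
the corresponding cumulants. Then
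$\langle e^{q+\bar q}\rangle=\det(I+K_uGK_vG^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by expanding the exponentials, using $p^2=0$ for odd $p$.
For even $S$, part (b) is the identity
$\sum_m(ct)^m(a+m)!\,\kappa^{a+m}/m!=a!\,\kappa^a(1-c\kappa t)^{-a-1}$.
For odd $S$, it says that $1$ and $z\bar z$ are sent to $1+c\kappa t$ and
$\kappa$. In (c), the coefficient of $\prod_{i\in I}u_i\prod_{j\in J}v_j$ in $e^q$
is $\pm\det G_{IJ}$, and the claim is the Cauchy--Binet formula.
\end{proof}

The blocks of size two play a special role. If $\kappa_2=1$, averaging over them
means taking the coefficients of $Z_2$ to be independent standard complex
Gaussians. Put $D_i=\{2i-1,2i\}$ and $\cL_n[g]=\cL[g\,e_h^n]/\cL[e_h^n]$. We use
two classical results.
\begin{enumerate}
\item[(R1)] (Polar coordinates for skew-symmetric matrices
\cite[Chapter III]{Hua}.) Every complex $2$-form can be brought by $SU(k)$ to the
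normal form $\sum_{i=1}^h\lambda_i\theta_{D_i}$ with $\lambda_i\in\mathbb C$. For
a standard complex Gaussian $2$-form, the numbers $x_i=|\lambda_i|^2$, in random
order, have density proportional to $\Delta^4e^{-e_1}$.
\item[(R2)] (Laguerre forms of the Selberg and Aomoto integrals
\cite[Section 8.2]{AAR}.) For $n\ge0$ and $r\le h$,
\[
\cL[e_h^n]=g_k(n),\qquad \cL_n[x_1\cdots x_r]=\prod_{i=1}^r\big(n+1+2(h-i)\big).
\]
\end{enumerate}
In normal form, $|Z_2^j/j!|^2=e_j$ and $\Pf:=\int Z_2^h/h!=\lambda_1\cdots\lambda_h$.
The Gaussian law is invariant under multiplication by a phase, so the argument of
$\Pf$ is uniform and independent of $x$.

\begin{lemma}\label{lem:inv}
Take a polynomial in quantities $\int M$, $\overline{\int M}$ and $|M|^2$, where
each $M$ is a polynomial in $Z_1,\dots,Z_k$. Its average over all blocks of size
other than $2$ is an $SU(k)$-invariant function of $Z_2$.
\end{lemma}

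\begin{proof}
An element $U\in SU(k)$ acts on $\Lambda$ as a unitary algebra automorphism that
preserves $\int$. The form $UZ_j$ is also obtained from $Z_j$ by a unitary
substitution of the variables $z_S$ with $|S|=j$. These substitutions, together
with their conjugates on $\bar{\mathcal R}$, therefore fix the listed quantities.
In degree $d$, the average over the blocks of size $j$ is $\kappa_j^d$ times the
standard Hermitian product on a symmetric or exterior power. So it is unchanged
by a unitary substitution.
\end{proof}

\section{Generating Function for an Arbitrary Even Moment}
In this section we prove Theorem~\ref{thm:all} and then simplify its formula.

\subsection{The sum of squares formula}
\begin{proof}[Proof of \eqref{eq:main}]
We work in the exterior algebra on generators $\psi_{cj}$, $c\in[k]$, $j\in[n]$.
Put $\psi_{Sj}=\prod_{c\in S}\psi_{cj}$, $\Psi_S=\sum_j\psi_{Sj}$ and
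$\omega=\prod_j\psi_{[k]j}$, with products in increasing order. The $\Psi_S$
satisfy the defining relations of the $z_S$. Write $P^n=\sum_\ba c_\ba z^\ba$.

First we treat the rows of $A$. Let
$\eta_i=\prod_{c=1}^k\big(\sum_jX_{ij}\psi_{cj}\big)$. Then
\[
\eta_1\cdots\eta_n=\det(A\otimes I_k)\,\omega=(\det A)^k\omega .
\]
By the moment-cumulant formula, $\E\prod_cX_{ij_c}$ is the sum of
$\prod_{B\in\pi}\kappa_{|B|}$ over the partitions $\pi$ of $[k]$ on whose blocks
$c\mapsto j_c$ is constant. Hence $\E\eta_i$ is $P$ evaluated at
$z_S=\kappa_{|S|}\Psi_S$. Since the rows are independent,
\begin{equation}\label{eq:rows}
f_k(n)\,\omega=(\E\eta_1)^n=\sum_\ba c_\ba\kappa^\ba\Psi^\ba .
\end{equation}

Next we treat the columns. The elements $z_S\psi_{Sj}$ commute with each other, so
\[
\sum_\ba\frac{z^\ba\Psi^\ba}{\ba!}=\exp\Big(\sum_Sz_S\Psi_S\Big)
=\prod_{j=1}^n\exp\Big(\sum_Sz_S\psi_{Sj}\Big).
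\]
By \eqref{eq:Pint}, the coefficient of $\omega$ on the right is $P^n$. If
$c_\ba\ne0$, then $\Psi^\ba$ has degree $kn$ and is a multiple of $\omega$.
Comparing coefficients gives $\Psi^\ba=\ba!\,c_\ba\,\omega$. Substituting this in
\eqref{eq:rows} completes the proof.
\end{proof}

Both sides of \eqref{eq:main} are polynomials in the cumulants, and the set of
cumulant vectors has nonempty interior. So we may treat the $\kappa_j$ as
indeterminates whenever this is convenient.

\subsection{D-finiteness}
We say that a series $G(t)$, possibly depending on parameters, has \emph{order at
most $r$} if $G,G',\dots,G^{(r)}$ are linearly dependent over the polynomials in
$t$ and the parameters. We write $\vartheta_t=t\partial_t$.

\begin{lemma}\label{lem:spec}\
\begin{enumerate}
\item[(a)] Let $G_0,\dots,G_r$ be power series in $t$ whose coefficients are
polynomials in $y$ and possibly other parameters. Denominators in $\mathbb C[y]$
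that do not vanish at $c\in\mathbb C$ are allowed. If the $G_i$ are linearly
dependent over the polynomials in $t$ and the parameters, then they remain so
after setting $y=c$.
\item[(b)] If $c\ne0$, $m\ge1$ and $G(ct^m)$ has order at most $r$, then so has
$G(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), divide the relation by the largest power of $y-c$ that divides all of its
coefficients, and then set $y=c$. For (b), write the differential operator as
$\sum_it^iq_i(\vartheta_t)$ with $\deg q_i\le r$. The terms with $i$ in a fixed
residue class modulo $m$ annihilate $G(ct^m)$ by themselves. A class containing a
nonzero term gives an equation for $G$.
\end{proof}

A series in several variables is D-finite if its partial derivatives span a
finite-dimensional space over the rational functions. Such series are closed under
sums, products and coefficientwise (Hadamard) products \cite{Lip88,Lip89}.

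\begin{proof}[End of the proof of Theorem~\ref{thm:all}]
Introduce commuting variables $y_S$ and put
\[
W(y)=\sum_\ba\ba!\,([z^\ba]e^P)^2\,y^\ba .
\]
Let $P_0$ be the part of $P$ with no odd variables. Since $P-P_0$ is nilpotent,
$\sum_\ba([z^\ba]e^P)y^\ba$ is a polynomial times $e^{P_0(y)}$, so it is D-finite.
The series $\sum_\ba\ba!\,y^\ba$ is a product of univariate D-finite series. Hence
$W$ is D-finite.

Put $\mathcal E=\sum_S|S|\vartheta_{y_S}$. For some $r$, the series
$W,\mathcal EW,\dots,\mathcal E^rW$ are linearly dependent over $\mathbb C[y]$.
Thus $W((y_Su^{|S|})_S)$ has order at most $r$ as a series in $u$. By
\eqref{eq:main}, it becomes $F_k(u^k)$ at $y_S=\kappa_{|S|}$. Apply
Lemma~\ref{lem:spec}(a) to one $y_S$ at a time, and then Lemma~\ref{lem:spec}(b).
The order and degree of the resulting equation are bounded in terms of the
relation for $W$, which depends only on $k$.
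\end{proof}

\subsection{Removing the large blocks}
Since $\langle P^n\bar P^m\rangle=0$ for $n\ne m$, formula \eqref{eq:main} says that
$F_k(t)=\langle e^{s(P+\bar P)}\rangle$. The average over all blocks of size at
least $h$ can be taken explicitly.

\begin{proposition}\label{prop:half}
Let $M_j$ be the part of $\exp(Z_1+\dots+Z_{h-1})$ of degree $j$ in $\theta$. Put
$\epsilon=(-1)^h$, $\tau=\epsilon\kappa_h^2t$, and
\[
V=\int\Big(M_k+\frac{\tau M_h^2}{2(1-\tau)}\Big),\qquad
\Theta=t\sum_{j=1}^{h-1}\kappa_{k-j}|M_j|^2+\frac{t\kappa_h|M_h|^2}{1-\tau}+s(V+\bar V).
\]
Then $F_k(t)=e^{\kappa_kt}\,(1-\tau)^{-\frac\epsilon2\binom kh}\,\langle e^\Theta\rangle$.
\end{proposition}

\begin{proof}
Sorting the partitions by the size of their largest block gives
\[
P=\sum_{j=0}^{h-1}\int Z_{k-j}M_j+\int\big(\tfrac12Z_h^2+Z_hM_h\big)+\int M_k .
\]
By Lemma~\ref{lem:rules}(a), the average over the blocks of size greater than $h$
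turns the first sum into the factor $\exp(t\sum_{j=0}^{h-1}\kappa_{k-j}|M_j|^2)$,
where $M_0=1$.

For each of the $\frac12\binom kh$ blocks $S\ni1$ of size $h$, put
\[
z=z_S,\quad p=(M_h)_S,\quad z'=\sgn(S,S^c)z_{S^c},\quad p'=\sgn(S,S^c)(M_h)_{S^c}.
\]
The middle term of $P$ is the sum over $S$ of $q=zz'+zp'+pz'$, and
$\sum_Spp'=\frac12\int M_h^2$. With $\kappa=\kappa_h$, it remains to show that
\begin{equation}\label{eq:pair}
\big\langle e^{s(q+\bar q)}\big\rangle_{\{S,S^c\}}=(1-\tau)^{-\epsilon}
\exp\frac{t\kappa(p\bar p+p'\bar p')+s\tau(pp'+\bar p\bar p')}{1-\tau}.
\end{equation}
Let $h$ be even. Averaging over $z'$ gives
$\exp(t\kappa(z+p)(\bar z+\bar p)+s(zp'+\bar z\bar p'))$. By
Lemma~\ref{lem:rules}(b) and (a), averaging over $z$ then gives
\[
\frac1{1-\tau}\exp\Big(t\kappa p\bar p
+\frac{\kappa}{1-\tau}(t\kappa\bar p+sp')(t\kappa p+s\bar p')\Big),
\]
which equals \eqref{eq:pair}. Let $h$ be odd. Then
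$e^{sq}=1+szp'-sz'p+szz'(1-spp')$, so the left side of \eqref{eq:pair} is
\[
1+t\kappa(p\bar p+p'\bar p')+t\kappa^2(1-spp')(1-s\bar p\bar p').
\]
Expanding the right side with $p^2=p'^2=0$ gives the same expression.
\end{proof}

\begin{example}\label{ex:low}
For $k=4$, $|M_j|^2$ is the $j$-th elementary symmetric polynomial in the four
products $z_c\bar z_c$, and $V=z_1z_2z_3z_4(1+2\tau)/(1-\tau)$. With
$c=1+\kappa_1\kappa_3t$, Lemma~\ref{lem:rules}(b) gives
\[
\langle e^\Theta\rangle=c^4+6\kappa_1^2c^2\frac{t\kappa_2}{1-\tau}
+\kappa_1^4t\,\frac{3\tau+(1+2\tau)^2}{(1-\tau)^2},
\]
which is \eqref{eq:F4}. For $k=6$ and $m_1=0$, we have
$\Theta=t\kappa_4|Z_2|^2+s(\Pf+\overline\Pf)$, and \eqref{eq:F6} follows from
Lemma~\ref{lem:rules}(b), (R1) and (R2).
\end{example}

\section{Generating Function for the Eighth Moment}
In this section $k=8$ and $\tau=\kappa_4^2t$. After Proposition~\ref{prop:half},
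only blocks of sizes $1$, $2$ and $3$ remain. We average first over the odd
blocks, which gives a polynomial, and then over the pairs.

\subsection{Arbitrary entries}
\begin{proof}[Proof of Theorem~\ref{thm:eight}(a)]
Since $\int(Z_2^2/2)^2=6\,\Pf$, the value of $\Theta$ at $Z_1=Z_3=0$ is
\[
\Theta_0=t\kappa_6|Z_2|^2+\frac{t\kappa_4}{1-\tau}|Z_2^2/2|^2
+s\,\frac{1+2\tau}{1-\tau}\,(\Pf+\overline\Pf).
\]
Every term of $\Theta-\Theta_0$ contains at least two of the $2(8+56)$ remaining
odd variables, so $(\Theta-\Theta_0)^{65}=0$. We claim that at
$Z_2=\sum_i\lambda_i\theta_{D_i}$,
\begin{equation}\label{eq:Phi}
\sum_{l=0}^{64}\frac1{l!}\big\langle(\Theta-\Theta_0)^l\big\rangle_{\text{odd blocks}}
=\phi_0(x)+\sum_{j\ge1}s^j\big(\Pf^j+\overline\Pf^{\,j}\big)\phi_j(x)
\end{equation}
for symmetric polynomials $\phi_j$ with coefficients in
$\mathbb Q[\kappa_1,\dots,\kappa_7,t,(1-\tau)^{-1}]$.

Indeed, the left side is a polynomial in $\lambda,\bar\lambda$. By
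Lemma~\ref{lem:inv}, it is invariant under permuting the $\lambda_i$ and under
multiplying them by phases with product $1$. So each of its monomials is a
monomial in $x$ times a power of $\Pf$ or $\overline\Pf$. It is also symmetric
under exchanging barred and unbarred variables. Finally, give $z_S$ degree $|S|$
and $\bar z_S$ degree $-|S|$. Averaging preserves this degree, and the part of
degree $8j$ comes from terms containing $(sV)^{j+m}(s\bar V)^m$, which carry the
factor $s^jt^m$. This proves the claim.

By Lemma~\ref{lem:rules}(b), the term $t\kappa_6|Z_2|^2$ of $\Theta_0$ contributes
$(1-\kappa_2\kappa_6t)^{-28}$ and changes $\kappa_2$ to $\rho$. We rescale to
variance $1$, which replaces $x$ by $\rho x$ and $\Pf$ by $\rho^2\Pf$. The rest of
$\Theta_0$ becomes $\alpha e_2+\sigma(\Pf+\overline\Pf)$, where
$\sigma=s\rho^2(1+2\tau)/(1-\tau)$ and $\sigma^2=\beta$. The mean of
$\Pf^je^{\sigma(\Pf+\overline\Pf)}$ over the argument of $\Pf$ is
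\[
\sigma^j\sum_{b\ge0}\frac{\beta^be_4^{b+j}}{b!\,(b+j)!},
\]
and the same holds with $\overline\Pf^{\,j}$. By (R1) we obtain \eqref{eq:F8} with
\begin{equation}\label{eq:Phij}
\Phi_0(x)=\phi_0(\rho x),\qquad
\Phi_j(x)=2\Big(t\rho^4\,\frac{1+2\tau}{1-\tau}\Big)^j\phi_j(\rho x)\quad(j\ge1).
\end{equation}
\end{proof}

\subsection{Centred entries}
\begin{proof}[Proof of Theorem~\ref{thm:eight}(b)]
When $\kappa_1=0$, averaging over the singletons sets $Z_1=0$. Then
\[
\Theta-\Theta_0=t\kappa_5|Z_3|^2+s(q+\bar q),\qquad q=\tfrac12\int Z_2Z_3^2 .
\]
By Lemma~\ref{lem:rules}(b), the first term contributes
$(1+\kappa_3\kappa_5t)^{56}$ and changes $\kappa_3$ to
$\kappa_3'=\kappa_3/(1+\kappa_3\kappa_5t)$. Put $y=t\kappa_3'^2$, so that
$y\rho=\gamma$. In normal form, $q$ has one term $\pm\lambda_lz_Sz_T$ for each $l$
and each splitting of $[8]\setminus D_l$ into two triples $S,T$. These terms fall
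into groups with disjoint sets of variables, and we apply
Lemma~\ref{lem:rules}(c) to each group.
\begin{enumerate}
\item Suppose that $S$ meets three of the pairs $D_i$. Then $z_S$ and $z_T$ occur
in no other term. There are four such terms for each $l$, so together they
contribute $\prod_l(1+yx_l)^4$.
\item Otherwise $S=\{2i-1\}\cup D_j$ and $T=\{2i\}\cup D_{j'}$ with
$\{i,j,j',l\}=[4]$, and the sign is $+$. For fixed $i$, with
$\{b,c,d\}=[4]\setminus\{i\}$, the matrix of these terms is
\[
G=\begin{pmatrix}0&\lambda_d&\lambda_c\\ \lambda_d&0&\lambda_b\\
\lambda_c&\lambda_b&0\end{pmatrix}.
\]
The sums of the squared absolute values of its minors of sizes $1,2,3$ are
$2(x_b+x_c+x_d)$, $(x_b+x_c+x_d)^2$ and $4x_bx_cx_d$. Hence
\[
\det(I+yGG^*)=\big(1+y(x_b+x_c+x_d)\big)^2+4y^3x_bx_cx_d .
\]
\end{enumerate}
The product of all these factors depends only on $x$. So it equals $\phi_0$, and
$\phi_j=0$ for $j\ge1$.
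\end{proof}

\subsection{Reduction to a single series}
\begin{proof}[Proof of Theorem~\ref{thm:eight}(c)]
Integration by parts with the vector field $\sum_ix_i\partial_i$ gives
$\cL[e_1g]=(28+\deg g)\cL[g]$ for homogeneous $g$. The field
$v=\sum_ix_i(e_1-x_i)\partial_i$ has divergence $3e_1$ and satisfies
\begin{gather*}
v\Delta^4=12e_1\Delta^4,\qquad ve_1=2e_2,\qquad ve_2=e_1e_2+3e_3,\\
ve_3=2e_1e_3+4e_4,\qquad ve_4=3e_1e_4 .
\end{gather*}
Hence $\cL[(2e_2-15e_1)g]=\cL[vg]$. There are no boundary terms, because the
$i$-th component of each field vanishes at $x_i=0$. For
$\ell(a,m,b)=\cL[e_2^ae_3^me_4^b]$ this gives
\begin{equation}\label{eq:rec}
\begin{split}
2\ell(a+1,m,b)={}&(15+a+2m+3b)(28+2a+3m+4b)\,\ell(a,m,b)\\
&+3a\,\ell(a-1,m+1,b)+4m\,\ell(a,m-1,b+1).
\end{split}
\end{equation}
Treat $\alpha,\beta$ as independent variables and put
$H_m=\sum_{a,b}\ell(a,m,b)\alpha^a\beta^b/(a!\,b!^2)$, so that $H_0=H$. Then
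\eqref{eq:rec} reads
\begin{align*}
3\alpha H_{m+1}={}&2\partial_\alpha H_m-4m\,\partial_\beta\vartheta_\beta H_{m-1}\\
&-(15+2m+\vartheta_\alpha+3\vartheta_\beta)
(28+3m+2\vartheta_\alpha+4\vartheta_\beta)H_m .
\end{align*}
By induction, each $H_m$ is a finite combination of derivatives of $H$ over
$\mathbb Q[\alpha,\alpha^{-1},\beta]$. A monomial $e_1^ie_2^le_3^me_4^p$ of
$\Phi_j$ contributes
\[
\partial_\beta^j\,\partial_\alpha^l\,(\partial_\beta\vartheta_\beta)^p\,
(28+3m+2\vartheta_\alpha+4\vartheta_\beta)_i\,H_m
\]
to the sum in \eqref{eq:F8}. If $\kappa_2\kappa_4\ne0$, then $\alpha(t)$ is a
nonzero rational function, so we may substitute it.
\end{proof}

\section{The Gaussian Series Does Not Suffice for $k\ge8$}
We prove Theorem~\ref{thm:no} by degenerating $F_k(t)$ to the series
\[
K(t)=\sum_{n=0}^\infty\cL[e_2^n]\,\frac{t^n}{n!},
\]
whose order can be bounded from below by a geometric argument.

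\subsection{A lower bound on the order of $K(t)$}
Under $\cL$, the sum $e_1$ has the Gamma distribution with shape $d=\binom k2$.
It is independent of $y=x/e_1$, which has density proportional to $\Delta(y)^4$ on
the standard simplex. Let $\mu$ be the law of $e_2(y)=(1-|y|^2)/2$, and let $u_n$
be its $n$-th moment. Then $\cL[e_2^n]=(d)_{2n}u_n$.

\begin{lemma}\label{lem:sing}
The distribution function of $\mu$ fails to be analytic at each of the $h-1$
nonzero points $(1-1/m)/2$, $2\le m\le h$.
\end{lemma}

\begin{proof}
For $0\le j<h$, let $V_j(r)$ be the integral of $\Delta^4$ over
\[
\Big\{y\in\mathbb R^h:\ \sum_iy_i=1,\ \ |y|^2\le r,\ \ y_1,\dots,y_j\le0\Big\}.
\]
By inclusion-exclusion, the probability that $|y|^2\le r$ is a positive constant
times $\sum_{j<h}(-1)^j\binom hjV_j(r)$.

Use polar coordinates $y=c+\xi\omega$ about the point $c$ whose first $j$
coordinates are $0$ and whose other coordinates are $r_j=1/(h-j)$. The unit vector
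$\omega$ ranges over the compact set given by $\sum_i\omega_i=0$ and
$\omega_1,\dots,\omega_j\le0$. On this set $c\cdot\omega\ge0$, and
$|y|^2=r_j+2\xi\,c\cdot\omega+\xi^2$. So $V_j(r)=0$ for $r\le r_j$. For $r>r_j$,
the radius $\xi$ runs from $0$ to
$\sqrt{(c\cdot\omega)^2+r-r_j}-c\cdot\omega$, which shows that $V_j$ is positive
and analytic there. Thus $r_j$ is the only point where $V_j$ is not analytic.
The points $r_j$ are distinct, so these singularities do not cancel.
\end{proof}

\begin{lemma}\label{lem:K}
If $K(t)$ has order at most $r$, then $r\ge h$.
\end{lemma}

\begin{proof}
Write the equation as $\sum_{i=0}^mt^iq_i(\vartheta_t)K=0$, with $\deg q_i\le r$
and $q_0\ne0$. Since $K(0)=1$, we have $q_0(0)=0$, and so $\deg q_0\ge1$. Take the
coefficient of $t^{n+m}$ and multiply it by $(n+m)!/(d)_{2n}$. For all $n\ge0$ we
get
\[
\sum_{i=0}^mR_i(n)\,u_{n+m-i}=0,\qquad
R_i(n)=q_i(n+m-i)\,(d+2n)_{2(m-i)}\,(n+m-i+1)_i .
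\]
Here $\deg R_i=\deg q_i+2m-i$. The largest of these degrees, $D$, is at least
$2m+1$. It can therefore be attained only for $i\le r-1$.

Let $\mathcal D$ be the operator $\nu\mapsto-\partial_\xi(\xi\nu)$ on compactly
supported distributions on the line. It multiplies the $n$-th moment by $n$. So
all moments of $\sum_iR_i(\mathcal D)(\xi^{m-i}\mu)$ vanish. Since this
distribution has compact support, it is zero. This is a linear differential
equation for $\mu$ of order $D$ with polynomial coefficients. Its leading
coefficient is $(-\xi)^D\sum_{i\le r-1}b_i\xi^{m-i}$, where $b_i=[n^D]R_i$, and
it has at most $r-1$ nonzero roots. Away from the roots of the leading
coefficient, every distributional solution is an analytic function.
Lemma~\ref{lem:sing} now gives $h-1\le r-1$.
\end{proof}

\subsection{Degenerating $F_k(t)$ to $K(t)$}
\begin{proof}[Proof of Theorem~\ref{thm:no}]
By \eqref{eq:gauss}, $N_k$ satisfies the equation
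\[
\vartheta_tN_k=t(\vartheta_t+3)(\vartheta_t+5)\cdots(\vartheta_t+k-1)N_k
\]
of order $h-1$. So the series $e^{ct}N_k^{(j)}(g(t))$, $j\ge0$, span a space over
$\mathbb C(t)$ of dimension at most $h-1$, and this space is closed under
differentiation. Every series of the shape \eqref{eq:shape} therefore has order at
most $h-1$.

Suppose that $F_k(t)$ has order at most $h-1$. The coefficients of the equation
solve a homogeneous linear system over $\mathbb Q(\kappa_1,\dots,\kappa_k)$, so
they can be chosen in this field. The cumulants are algebraically independent, so
$F_k(t)$ has order at most $h-1$ with the $\kappa_j$ as indeterminates. By
Lemma~\ref{lem:spec}(a) we may now specialise them freely.

\emph{The case $k\ge10$.} Set $\kappa_2=1$, and set all other cumulants except
$\kappa_{k-4}$ to zero. Since $4<h$, Proposition~\ref{prop:half} and (R1) give
\[
F_k(t)=\big\langle e^{t\kappa_{k-4}|Z_2^2/2|^2+s(\Pf+\overline\Pf)}\big\rangle
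=\sum_{a,b\ge0}\cL[e_2^ae_h^b]\,\frac{(\kappa_{k-4}t)^a\,t^b}{a!\,b!^2}.
\]
Put $\kappa_{k-4}=1/y$, replace $t$ by $yt$, and then set $y=0$. We find that $K$
has order at most $h-1$, contrary to Lemma~\ref{lem:K}.

\emph{The case $k=8$.} Set $\kappa_4=1$, and set $\kappa_8$ and the odd cumulants
to zero. By Theorem~\ref{thm:eight}, $F_8(t)$ is a nonzero rational function times
$G(t,\rho(t))$, where
\[
G(t,\rho)=H\Big(\frac{t\rho^2}{1-t},\ \frac{t(1+2t)^2\rho^4}{(1-t)^2}\Big).
\]
So $G(t,\rho(t))$ has order at most $3$. We have $\rho'=\kappa_6\rho^2$, and the
invertible substitution $\kappa_2=\rho/(1+\kappa_6\rho t)$ makes $\rho$ an
independent parameter. With $y=1/\kappa_6$, it follows that the four series
$(y\partial_t+\rho^2\partial_\rho)^jG$, $0\le j\le3$, are linearly dependent over
$\mathbb C[t,\rho,y]$. Setting $y=0$, we see that $G$ has order at most $3$ as a
series in $\rho$ with parameter $t$. Its coefficients lie in
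$\mathbb C[t,(1-t)^{-1}]$, so we may set $t=-1/2$. This gives
\[
G(-\tfrac12,\rho)=H(-\rho^2/3,0)=K(-\rho^2/3).
\]
By Lemma~\ref{lem:spec}(b), $K$ has order at most $3$, again contrary to
Lemma~\ref{lem:K}.
\end{proof}

\section{Asymptotic Expansion of the Moments}
In this section $\kappa_2=1$ and $h\ge2$. We write $f_k(n)/g_k(n)$ as a rapidly
converging sum of rational functions of $n$, and then expand it term by term.

\subsection{An exact formula for $f_k(n)/g_k(n)$}
Let $Q$ be $P$ evaluated at $Z_2=\sum_i\theta_{D_i}$. Its monomials correspond to
the families of disjoint blocks, none of size two, whose union is a union of some
of the $D_i$. Its constant term is $1$. From now on $\ba$ is supported on blocks
of size other than two, and
\[
p_\ba(n)=[z^\ba]Q^n .
\]
We need only those $\ba$ which, for each $i$, cover $2i-1$ and $2i$ the same
number $\nu_i$ of times. We have $p_\ba(n)=0$ unless all $\nu_i\le n$. At
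$Z_2=\sum_i\lambda_i\theta_{D_i}$, the coefficient of $z^\ba$ in $P^n$ is
$p_\ba(n)\prod_i\lambda_i^{n-\nu_i}$.

Give even variables weight $1$ and odd variables weight $\frac12$, and let
$w=w(\ba)$ be the weight of $z^\ba$. It is an integer, and with
$|\nu|=\sum_i\nu_i$ we have $w\le|\nu|\le kw$. By \eqref{eq:main},
Lemma~\ref{lem:inv}, (R1) and (R2),
\begin{equation}\label{eq:ratio}
\frac{f_k(n)}{g_k(n)}=\sum_\ba\kappa^\ba n^{\delta(\ba)}T_\ba(n),\qquad
T_\ba(n)=\ba!\Big(\frac{p_\ba(n)}{n^w}\Big)^2J_\nu(n),
\end{equation}
where $J_\nu(n)=\cL_n[\prod_i(n/x_i)^{\nu_i}]$, and $T_\ba(n)=0$ if some
$\nu_i>n$. The exponent is the integer
\[
\delta(\ba)=2w-|\nu|=\sum_Sa_S\delta_{|S|},\qquad
\delta_j=\begin{cases}2-j/2,&j\text{ even},\\ 1-j/2,&j\text{ odd}.\end{cases}
\]
Thus $\delta_1=\frac12$, $\delta_4=0$, $\delta_3=-\frac12$ and $\delta_6=-1$,
while $\delta_j\le-\frac32$ for $j=5$ and $j\ge7$. Each of the $k$ singletons
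occurs at most once, so $\delta(\ba)\le\chi h$ whenever $\kappa^\ba\ne0$.

\subsection{Existence of the expansion}
\begin{lemma}\label{lem:conc}
Under $\cL_n$, both $x_i/n-1$ and $n/x_i-1$ are $O(n^{-1/2})$ in every $L^p$ with
$p<\infty$.
\end{lemma}

\begin{proof}
This holds for independent Gamma variables of shape $n+1$. By (R2), the density of
$\cL_n$ with respect to their law is $c\,\Delta^4/\prod_{j<h}(n+1)_{2j}$, where
$c$ depends only on $h$. The numerator is a product of $2h(h-1)$ differences, each
$O(\sqrt n)$ in every $L^p$, and the denominator is at least $n^{h(h-1)}$. So the
density is bounded in $L^2$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:bound}
Put $r=2k(w+1)$. For $n\ge r$, $T_\ba(n)$ agrees with a rational function that is
holomorphic on $|n|\ge r$, including at infinity. There is $C=C(k)$ such that
$|T_\ba(n)|\le C^{w+1}/w!$ on this region and at all positive integers.
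\end{lemma}

\begin{proof}
Let $B$ be the number of terms of $Q$. Every term of $Q-1$ has weight at least
$1$, so
\begin{equation}\label{eq:binom}
p_\ba(n)=\sum_{l=0}^w\binom nl[z^\ba](Q-1)^l .
\end{equation}
For complex $n$ with $|n|\ge r$, this gives $|p_\ba(n)/n^w|\le(w+1)(2B)^w/w!$.
For an integer $1\le n<r$ with $p_\ba(n)\ne0$, we have $w\le|\nu|\le hn$, and so
$|p_\ba(n)/n^w|\le B^rh^w/w!$.

Write $\Delta^4=\sum_{\mathbf m}d_{\mathbf m}x^{\mathbf m}$. The density in the
previous proof gives
\[
J_\nu(n)=c\,\frac{\sum_{\mathbf m}d_{\mathbf m}\prod_i(n-\nu_i+1)_{\mathbf m(i)}}
{\prod_{j<h}(n+1)_{2j}}\ \prod_{i=1}^h\prod_{j=0}^{\nu_i-1}\frac n{n-j}.
\]
The finite poles of this rational function lie in $|n|\le r/2$. It tends to $1$
as $n\to\infty$ by Lemma~\ref{lem:conc}, so it is holomorphic at infinity. On the
circle $|n|=r$, and at the positive integers with $\max_i\nu_i\le n\le r$, the
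first fraction is bounded by a fixed polynomial in $r$ and the double product by
$e^{|\nu|}$. By the maximum principle the same bound holds for $|n|\ge r$. Since
$\ba!\le w!$, the lemma follows.
\end{proof}

If $\kappa^\ba\ne0$, then Lemma~\ref{lem:bound} also holds for
$n^{\delta(\ba)-\chi h}T_\ba(n)$. By Cauchy's estimate, the $j$-th Taylor
coefficient of this function in $1/n$ is at most $r^jC^{w+1}/w!$. The remainder
after $R$ terms is at most
\[
(R+1)(2r/n)^R\,C^{w+1}/w!
\]
for every positive integer $n$. For $n\ge2r$ this follows by summing a geometric
series, and for $n<2r$ by bounding the function and the $R$ terms separately. The
number of $\ba$ of weight $w$ grows polynomially in $w$, and $|\kappa^\ba|$ grows
at most exponentially. So the remainders sum to $O(n^{-R})$. This proves that
$n^{-\chi h}f_k(n)/g_k(n)$ has an expansion in $1/n$ to all orders, and that its
coefficients may be computed termwise from \eqref{eq:ratio}.

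\subsection{The first two coefficients}
Let $Q_j$ be the part of $Q$ of weight $j$. The terms $l=w$ and $l=w-1$ of
\eqref{eq:binom} give
\begin{equation}\label{eq:pexp}
\frac{p_\ba(n)}{n^w}=[z^\ba]\,e^{Q_1}\Big(1+\frac{Q_2-Q_1^2/2}{n}\Big)+O(n^{-2}).
\end{equation}
There are three contributions to the first two terms of the expansion.

\emph{1. The limits $T_\ba(\infty)$.} The sum
$\sum_\ba\kappa^\ba n^{\delta(\ba)}T_\ba(\infty)$ is
$\langle e^{Q_1+\bar Q_1}\rangle$ with $y_j=\kappa_jn^{\delta_j}$ in place of
$\kappa_j$. Only terms with $\delta(\ba)\ge\chi h-1$ matter, so we keep only blocks
of sizes $1,3,4,6$. Then $Q_1$ consists of the following parts, which involve
disjoint sets of variables.
\begin{itemize}
\item There are $\binom h2$ variables of size $4$ and $\binom h3$ variables of size
$6$, occurring linearly.
\item There are $4\binom h3$ separate products $\pm z_Sz_T$, where the triples
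$S,T$ each meet three of the $D_i$.
\item For each $i$ there is a bilinear form $\sum_{j,l\in[h]}G_{jl}z_{S_j}z_{T_l}$.
Here $S_i=\{2i-1\}$ and $T_i=\{2i\}$, while $S_j=S_i\cup D_j$ and
$T_j=T_i\cup D_j$ for $j\ne i$. We have $G_{jl}=0$ if $j=l\ne i$, and $G_{jl}=1$
otherwise.
\end{itemize}
Multiply row $i$ of $G$ by $y_1$ and its other rows by $y_3$. The resulting matrix
has the eigenvalue $-y_3$ with multiplicity $h-2$. Its other two eigenvalues have
sum $y_1+(h-2)y_3$ and product $-y_1y_3$. By Lemma~\ref{lem:rules}, the sum equals
\[
e^{\binom h2y_4+\binom h3y_6}\,(1+y_3^2)^{4\binom h3+h(h-2)}
\Big(\big(y_1+(h-2)y_3\big)^2+(1+y_1y_3)^2\Big)^h .
\]
Its leading term is $e^{\binom h2\kappa_4}(m_1^2n)^{\chi h}$. Its contribution to
$c_1$ is
\begin{equation}\label{eq:c1a}
\begin{cases}
\binom h3(\kappa_6+10\kappa_3^2),&\chi=0,\\[2pt]
\binom h3(\kappa_6+4\kappa_3^2)+2\binom h2(\kappa_3^2+2\kappa_3/m_1)+h/m_1^2,&\chi=1.
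\end{cases}
\end{equation}

\emph{2. The correction to $p_\ba$.} The $1/n$ term of $T_\ba$ matters only if
$\delta(\ba)=\chi h$. Then $\ba$ consists of blocks of size $4$, together with all
singletons if $\chi=1$. If one of the blocks of size $4$ is not of the form
$D_i\cup D_j$, then $T_\ba=O(n^{-2})$ by \eqref{eq:pexp}. So we keep only
$u_i=z_{\{2i-1\}}z_{\{2i\}}$ and $v_I=z_{D_i\cup D_j}$ for $I=\{i,j\}$. Then
\[
Q_1=\sum_iu_i+\sum_Iv_I,\qquad
Q_2-\tfrac12Q_1^2=-\tfrac12\sum_{I\cap I'\ne\emptyset}v_Iv_{I'}-\sum_{i\in I}u_iv_I,
\]
where $(I,I')$ runs over $\binom h2(2h-3)$ ordered pairs. For the relevant $\ba$
we have $\ba!\,[z^\ba]e^{Q_1}=1$. So the cross term in the square of
\eqref{eq:pexp} is summed by extracting the coefficient of $(u_1\cdots u_h)^\chi$
and setting all $v_I=\kappa_4$. The contribution to $c_1$ is
\begin{equation}\label{eq:c1b}
-\binom h2\big((2h-3)\kappa_4^2+4\chi\kappa_4\big).
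\end{equation}

\emph{3. The correction to $J_\nu$.} Put $Y=\sum_{i<j}n^2/(x_ix_j)$. The sum of
$J_\nu(n)/\ba!$ over the relevant $\ba$ with $d$ blocks of size $4$ is
\[
\frac1{d!}\,\cL_n\big[(n^h/e_h)^\chi\,Y^d\big]
=\frac1{d!}\Big(\prod_{j<h}\frac n{n+2j}\Big)^{\chi}\cL_{n-\chi}[Y^d].
\]
By (R2), $\cL_m[1/(x_1x_2)]=1/(m(m+2))$. Hence, under $\cL_{n-\chi}$, the variable
$Y-\binom h2$ has mean $-2(1-\chi)\binom h2/n+O(n^{-2})$. By Lemma~\ref{lem:conc},
it equals $-(h-1)(e_1/n-h)+O(1/n)$ in every $L^p$. Since $e_1$ has a Gamma
distribution with shape $hn+O(1)$, the second moment of $Y-\binom h2$ is
$h(h-1)^2/n+o(1/n)$, and its higher moments are $o(1/n)$. We expand $Y^d$ about
$\binom h2$, multiply by $\kappa_4^d$, and sum the coefficients of $1/n$ over $d$.
The contribution to $c_1$ is
\begin{equation}\label{eq:c1c}
\binom h2\big((h-1)\kappa_4^2-2(1-\chi)\kappa_4-2\chi\big).
\end{equation}

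Adding \eqref{eq:c1a}, \eqref{eq:c1b} and \eqref{eq:c1c}, and using
$(h-2)\binom h2=3\binom h3$, gives the stated values of $c_1$. This completes the
proof of Theorem~\ref{thm:asy}.\qed

\appendix
\section{Explicit Analysis for Sign Matrices}\label{app}
This appendix is a check and is not used in the proofs. Let $h=4$. Integration by
parts with the field $\sum_ix_i(\partial_ie_3)\partial_i$ gives
$3\ell(0,2,0)=7\ell(1,1,0)+96\ell(0,0,1)$. Together with (R2) and \eqref{eq:rec},
this determines $H$ up to total degree four:
\begin{align*}
H={}&1+210\alpha+105\beta+25515\alpha^2+30240\alpha\beta+10080\beta^2\\
&+2368800\alpha^3+4944240\alpha^2\beta+3810240\alpha\beta^2+1058400\beta^3\\
&+187472880\alpha^4+607461120\alpha^3\beta+805865760\alpha^2\beta^2\\
&+508032000\alpha\beta^3+127008000\beta^4+\cdots .
\end{align*}
The two factors in \eqref{eq:sign} are therefore
\begin{gather*}
1+316t+53792t^2+\tfrac{19557248}3t^3+\tfrac{1885895936}3t^4+\cdots,\\
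1-315t+45780t^2-4040400t^3+239144640t^4+\cdots .
\end{gather*}
Their product is $1+t+32t^2+\frac{2048}3t^3+\frac{290816}3t^4+\cdots$. This gives
the last column of the following table, which agrees with the value computed
directly from the middle column.
\begin{center}
\begin{tabular}{c|l|r}
\hline
$n$ & nonzero values of $|\det A|$ (probabilities) & $f_8(n)$\\
\hline
1 & $1$ $(1)$ & 1\\
2 & $2$ $(1/2)$ & 128\\
3 & $4$ $(3/8)$ & 24576\\
4 & $8$ $(168/512)$, \ $16$ $(6/512)$ & 55836672\\
\hline
\end{tabular}
\end{center}

\end{document}
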